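\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\title{Speed and step lengths of a greedy traveling salesman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove two theorems about a salesman who always moves to the nearest unvisited city, with cities placed at random in any dimension $d\ge2$. In unbounded space the speed is almost surely zero, and the mean squared distance after $t$ steps is $o(t^2)$. For a tour through all $N$ cities of a box, the $p$-th moment of the step length stays bounded as $N\to\infty$ if and only if $p<d$. In the sense of moments, the exponent of the length distribution $P(l)\sim l^{-\mu}$ is therefore exactly $\mu=d+1$. This establishes the borderline L\'evy value $\mu=3$ suggested by simulations in the plane, and shows that $d=2$ is the only dimension $d\geq 2$ with a divergent step variance.
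\end{abstract}
\maketitle

\section{Introduction}
Walks that remember their past are much harder to analyze than the ordinary random walk. Diffusive behavior has been proved for some of them, including versions of the true self-avoiding walk in $d\ge3$ \cite{amit,htv} and the weakly once-reinforced walk in $d\ge6$ \cite{ek}. In low dimensions even the exclusion of ballistic motion is a real problem. It has been solved for the self-avoiding walk \cite{dch}, but isotropy alone does not settle it, since the planar walk that avoids its past convex hull has positive speed \cite{hull}.

Another such walk, the greedy or tourist walk, always goes to the nearest unvisited point of a random set \cite{lima,bfl}. It is a standard heuristic for the traveling salesman problem and a minimal model of foraging, where the origin of L\'evy-like step lengths is debated \cite{edwards,santos}. Lipowski and Lipowska \cite{ll} simulated it and reported $\langle r^2\rangle\sim t$ for $d=3,4$ and $\langle r^2\rangle\sim t\log t$ for $d=2$. For planar tours through all the cities of a box, their data suggested a tail $P(l)\sim l^{-\mu}$ with $\mu$ close to 3.

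Rigorous work has concentrated on one-dimensional geometries \cite{bfl,rst,gab}. For $d\ge2$, a recent paper lists as open even the question whether every point is visited \cite{bcgt}. A packing argument bounds the number of long steps from above \cite{steele,tass,aldous}, and Aldous \cite{aldous} describes the resulting bound on the tour length as all that is rigorously known for random points in a square. We know of no earlier lower bound that determines $\mu$, and of no nontrivial upper bound on $\langle r^2\rangle$ in the simulated dimensions.

Here we prove, for every $d\ge2$, that the walk has zero speed and that the critical moment of the step length in a complete tour is exactly $d$. The second result gives the exponent proposed in \cite{ll} and extends it to all dimensions. The first is weaker than the scaling of $\langle r^2\rangle$ proposed there, which we do not prove.

\section{The model and the method}
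Throughout, $d\ge2$, $B(x,a)$ is an open ball, $\omega$ is the volume of the unit ball, and $c,C$ are positive constants depending only on $d$. For a sequence $x_0,x_1,\dots$ put
\[
l_i=|x_i-x_{i-1}|,\qquad B_i=B(x_{i-1},l_i),\qquad A_t=B_1\cup\dots\cup B_t .
\]
The sequence is \emph{greedy} if $|x_j-x_{i-1}|>l_i>0$ whenever $j>i\ge1$. Ties have probability zero, so the route of the salesman is greedy.

We consider two settings. In the \emph{open walk} the cities form a Poisson process of unit intensity in $\mathbb R^d$, $x_0=0$, and $\langle r^2\rangle=\mathbb E|x_t|^2$. In the \emph{complete tour} there are $N$ independent uniform cities in $\Lambda=[0,L]^d$, with $L^d=N$. The salesman starts from the center $x_0$ and visits all of them.

We first recall the packing bound \cite{steele,tass,aldous}. The starting points of steps longer than $l$ are more than $l$ apart. The balls of radius $l/2$ around them are thus disjoint and lie in $A_t$. Hence
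\begin{equation}
\#\{i\le t:l_i>l\}\le CVl^{-d},\qquad \sum_{i\le t:\,l_i>l}l_i^p\le C_pVl^{p-d}\quad(0<p<d),
\label{pack}
\end{equation}
with $V=\vol A_t$, the second bound following from the first by integration. In the box we may take $V=N$, because for $l\le\sqrt d L$ an $l$-separated subset of $\Lambda$ has at most $CNl^{-d}$ points.

For the open walk let $\mathcal F_k$ be the history up to time $k$. Given $\mathcal F_k$, the unvisited cities form a Poisson process outside $A_k$. The increments of $\vol A_t$ are therefore independent exponential variables of mean one, and $\vol A_t/t\to1$ almost surely. By the Mecke formula \cite{lp}, $(x_1,\dots,x_t)$ has density $\mathbf 1\{\text{greedy}\}\exp(-\vol A_t)$. Put $y_j=x_{k+j}-x_k$ and $D=A_k-x_k$, and let $A_m(y)$ be the union of the first $m$ balls of the sequence $y$. Dividing two densities, we find that the conditional law of $(y_1,\dots,y_m)$ given $\mathcal F_k$ has density
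\begin{equation}
\mathbf 1\{y_1,\dots,y_m\notin\overline D\}\,\exp\vol\big(A_m(y)\cap D\big)
\label{rn}
\end{equation}
with respect to the law of $(x_1,\dots,x_m)$. By bounded convergence this also holds for $m=\infty$.

Our analysis of the complete tour rests on a geometric inequality. Let $\pi_i(y)=|y-x_{i-1}|^2-l_i^2$, which is negative exactly on $B_i$. In a greedy sequence, for $i<k$ and $y$ on the segment $S_k=[x_{k-1},x_k]$,
\begin{equation}
\pi_i(y)\ge\tfrac12\,\pi_k(y),\qquad |y-x_k|^2\le-\pi_k(y).
\label{half}
\end{equation}
Indeed, for $y=(1-\theta)x_k+\theta x_{k-1}$ with $0\le\theta\le1$ we have $\pi_k(y)=-\theta(2-\theta)l_k^2$, $|y-x_k|=\theta l_k$, and
\[
\pi_i(y)=(1-\theta)\pi_i(x_k)+\theta\pi_i(x_{k-1})-\theta(1-\theta)l_k^2\ge-\theta(1-\theta)l_k^2 .
\]

We will shrink a ball $B_k$ by placing extra cities along the last part of $S_k$. These cities may fall into earlier balls, which must then be shrunk as well if the order of visits is to be preserved. By (\ref{half}), the required depth, measured by $\pi$, is halved at each stage. This keeps the modification local.

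\section{Results}
We begin with the distance from the origin.

\medskip\noindent\textbf{Theorem 1.} \emph{For the open walk, $t^{-1}\max_{k\le t}|x_k|\to0$ almost surely and in every $L^p$ with $p<\infty$. In particular, $\langle r^2\rangle=o(t^2)$.}

\medskip\noindent\emph{Proof.} Fix orthogonal unit vectors $e,e'$. Put $H_0=0$,
\[
H_t=\max_{1\le i\le t}(x_{i-1}\cdot e+l_i),\qquad h_t=H_t-H_{t-1}.
\]
Then $H_t\ge x_t\cdot e$ and $0\le h_t\le l_t$. Call $k$ a \emph{$K$-record} if $h_k>0$ and $l_k<K/2$. At such a time $H_k<x_k\cdot e+K$, so the set $\overline D$ in (\ref{rn}) lies in the half-space $\Pi_K=\{y:y\cdot e\le K\}$. Restarting a walk when it reaches fresh territory is a familiar device; see \cite{sz} and the pioneer points of \cite{bcgt}.

\emph{Step 1: almost surely, $x_t/t$ has no nonzero limit.} Let $E_\pm$ be the event that $x_t/t$ converges to some $v$ with $v\cdot e>0$ and $\pm v\cdot e'>0$. If the claim fails, rotation invariance gives both events positive probability. We show that then, for every integer $K\ge1$,
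\[
q_K=\Prob(E_-\text{ and }x_j\cdot e>K\text{ for all }j\ge1)>0 .
\]
On $E_-$ we have $x_j\cdot e\to\infty$, and almost surely no city lies on the ray $\Gamma=(-\infty,0]e$. So there are $M,\varepsilon>0$ for which the event
\[
E'=E_-\cap\{x_j\cdot e>-M\text{ and }\operatorname{dist}(x_j,\Gamma)>\varepsilon\text{ for all }j\ge1\}
\]
has positive probability. Consider a route that jumps to $(K+1)e$ and continues in direction $e$, in steps shorter than $\varepsilon/2$, to a point $x_k$ with $x_k\cdot e>K+M+1$. It is greedy, $x_1,\dots,x_k$ lie outside $\Pi_K$, and
\[
\overline D\subset\{y\cdot e<-M\}\cup\{\operatorname{dist}(y,\Gamma)<\varepsilon\}.
\]
These properties persist under small perturbations, so the first $k$ steps have them with positive probability. By (\ref{rn}), the continuation then belongs to $E'$ with probability at least $\Prob(E')$. Thus $q_K>0$.

On $E_+$ we have $\liminf H_t/t>0$. By (\ref{pack}), steps of length at least $K/2$ contribute at most $CK^{1-d}\vol A_t$ to $H_t$. Hence, almost surely on $E_+$, there is an integer $K$ with infinitely many $K$-records. At each of them (\ref{rn}) gives $\Prob(E_-|\mathcal F_k)\ge q_K$. But L\'evy's zero--one law gives $\Prob(E_-|\mathcal F_k)\to0$ almost surely on $E_+$, a contradiction.

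\emph{Step 2: almost surely, $H_t/t\to0$.} Let $\Delta_k=x_k-x_{k-1}$, and let $\nu_t$ be the empirical distribution of the sequences
\[
\Theta_k=(\Delta_{k+j},h_{k+j})_{j\ge0},\qquad 1\le k\le t,
\]
in the product topology. For a generic sequence $(\Delta_j,h_j)_{j\ge0}$ write $y_0=0$ and $y_j=\Delta_1+\dots+\Delta_j$. For positive integers $K,M$ and $m\le\infty$ define
\[
G_m=\{h_0>0,\ |\Delta_0|<K/2,\ \vol(A_m(y)\cap\Pi_K)<M\}.
\]
For finite $m$ this set is open and contains $G_\infty$.

Let $O\subset(\mathbb R^d)^m$ be a finite union of open boxes with rational corners. Let $\xi_k$ be the indicator that $\Theta_k$ lies in $G_m\cap\{(y_1,\dots,y_m)\in O\}$. It is $\mathcal F_{k+m}$-measurable, and (\ref{rn}) gives $\mathbb E(\xi_k|\mathcal F_k)\le \exp(M)\Prob((x_1,\dots,x_m)\in O)$. Apply the strong law for bounded martingale differences to each residue class of $k$ modulo $m$. Almost surely, for all $K,M,m,O$,
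\begin{equation}
\limsup_{t\to\infty}\nu_t\big(G_m,\ (y_1,\dots,y_m)\in O\big)\le \exp(M)\,\Prob\big((x_1,\dots,x_m)\in O\big).
\label{dom}
\end{equation}

Fix a realization satisfying (\ref{dom}) and $\vol A_t/t\to1$, and suppose that $H_t/t$ has a positive limit along a subsequence. By (\ref{pack}), the measures $\nu_t$ are tight and each coordinate is uniformly integrable. A further subsequence converges to a shift-invariant law $\nu$ under which $\Delta_0$ and $h_0$ are integrable and $h_0$ has positive mean.

By the ergodic theorem, $\nu$-almost surely $y_j/j\to v$ and $(h_1+\dots+h_j)/j\to\bar h$, with possibly random limits. In particular $|\Delta_j|/j\to0$. Since $\bar h$ is the conditional mean of $h_0\geq0$ given the invariant events, $\bar h>0$ almost surely on $\{h_0>0\}$. The closed conditions
\[
h_1+\dots+h_j\le\max_{1\le i\le j}\big(y_{i-1}\cdot e+|\Delta_i|\big)
\]
hold for every $\Theta_k$, because $H_k\ge x_k\cdot e$, and hence they hold under $\nu$. So $\bar h\le\max(0,v\cdot e)$. On $\{h_0>0\}$ we therefore have $v\cdot e>0$, and only finitely many balls of $y$ meet any $\Pi_K$. It follows that $\nu(G_\infty)>0$ for some $K,M$.

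By (\ref{dom}) and the portmanteau theorem, $\nu(G_\infty,\,y\in O)\le \exp(M)\Prob(x\in O)$ for the cylinder sets $O$ above. This extends to open sets of sequences by increasing unions, and to Borel sets by outer regularity. Take for $O$ the set of sequences with a nonzero limiting velocity. Step 1 gives $\nu(G_\infty)=0$, a contradiction.

Applying Step 2 to the $2d$ coordinate directions proves almost sure convergence. Finally, (\ref{pack}) gives $\max_{k\le t}|x_k|\le t+C\vol A_t$. Every moment of $\vol A_t/t$ is bounded in $t$, so convergence in $L^p$ follows. \hfill$\square$

\medskip
We now turn to the lengths of the steps in a complete tour. Let
\[
M_p=\frac1N\sum_{i=1}^Nl_i^p ,
\]
and let $P_N$ be the distribution of the length of a uniformly chosen step, averaged over the cities. By (\ref{pack}) the family $(P_N)$ is tight. We write $\log^*N$ for the number of times the logarithm must be applied to $N$ to reach a value at most one.

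\medskip\noindent\textbf{Theorem 2.} \emph{For the complete tour the following hold.}

\emph{(a) For $0<p<d$, $M_p$ is bounded by a constant independent of $N$. For $p\ge d$, $M_p\to\infty$ in probability. With probability tending to one,}
\[
c\log^*N\le M_d\le C\log N .
\]

\emph{(b) Every limit point of $P_N$ as $N\to\infty$ has infinite $d$-th moment. Its tail $F(l)$, the probability of a length exceeding $l$, satisfies}
\[
F(l)\le Cl^{-d},\qquad \limsup_{l\to\infty}\,l^d(\log l)^{1+\varepsilon}F(l)=\infty\quad\text{for every }\varepsilon>0 .
\]
\emph{In particular, a power-law density $P(l)\sim l^{-\mu}$ must have $\mu=d+1$.}

\medskip
The upper bounds come from (\ref{pack}); the lower bounds are the new part. The idea is as follows. If a wide range of step lengths is absent near a location $z$, a bounded number of extra cities makes the salesman clear a huge ball around $z$ while overlooking a city placed at $z$. Packing shows that such overlooked cities are very rare, so the range of lengths is seldom absent.

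Let $W$ be an integer, sufficiently large in terms of $d$, and set
\begin{gather*}
b=12d+4,\qquad \eta=\frac1{10b},\qquad \gamma=W^{-3d},\qquad n=W^{d+1},\\
\kappa=W^{-6d-3},\qquad \delta=\kappa^n,\qquad Q=\exp\exp\big(W^{d+3/2}\big).
\end{gather*}
Assume $L\ge Q^2$, and call step $i$ \emph{long} if $l_i>Q^2$. For a point $z\in\Lambda$ that is not a city, put $U=B(z,2W)$ and $\rho_i=\max(\sqrt W,|x_{i-1}-z|)$. Consider three conditions.
\begin{enumerate}
\item[(i)] Every step that is not long has $l_i\le\eta\rho_i$.
\item[(ii)] The ball of every long step either contains $B(z,Q)$ or is disjoint from it.
\item[(iii)] $U\subset\Lambda$, $x_0\notin U$, and $U$ contains at most $n$ cities. For any three distinct points $u,v,w$ among these cities and $z$, the distance from $w$ to the line $uv$ is at least $\gamma$, and $\big||w-u|-|v-u|\big|\ge\gamma$.
\end{enumerate}
Call a city a \emph{leftover} if it is visited after all other cities at distance less than $Q$ from it.

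\medskip\noindent\textbf{Lemma.} \emph{Under (i)--(iii) there are points $p_1,\dots,p_m$, with $0\le m\le\delta^{-2}$ and $B(p_j,\delta/4)\subset U$, that have the following property. If $z$ and one arbitrary point from each $B(p_j,\delta/4)$ are added to the cities, then $z$ is a leftover of the new tour.}

\medskip\noindent\emph{Proof.} Let $T$ be the first long step whose ball contains $B(z,Q)$, with $T=N+1$ if there is none. All original cities in $B(z,Q)$ are among $x_1,\dots,x_{T-1}$. We modify the steps in
\[
I=\{i<T:\rho_i\le W\}.
\]
By (ii) none of them is long. So for $i\in I$ we have $l_i\le\eta W$, and $S_i$ lies within distance $(1+\eta)W$ of $z$. By (iii), $I$ has at most $n$ elements and $l_i\ge\gamma$. Moreover, $z$ and all cities other than $x_{i-1},x_i$ are at distance at least $\gamma$ from $S_i$.

For $i\in I$ define
\[
s_i=W\big(\sqrt W/\rho_i\big)^b,\qquad J_i=\{y\in S_i:\pi_i(y)\ge-s_i\}.
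\]
The set $J_i$ is a segment ending at $x_i$, and it equals $S_i$ when $s_i\ge l_i^2$. Since $s_i\ge W^{-6d-1}$ and $l_i\le W$,
\begin{equation}
s_i/l_i\ge W\kappa .
\label{room}
\end{equation}
The length of $J_i$ is thus at least $\min(l_i,s_i/(2l_i))\ge4\kappa$.

\emph{Placing the extra cities.} Let $g_i=\kappa^{\#\{k\in I:\,k\ge i\}}$. Then $\delta\le g_i\le\kappa$, and $g_i\le\kappa g_k$ for $i<k$. For each $k\in I$ take an arithmetic progression of spacing $g_k$ on the line of $S_k$. Keep those of its points that lie in $J_k$ at distance at least $g_k$ from both ends, and call them the \emph{stones} of step $k$. They cut $J_k$ into pieces with lengths in $[g_k,2g_k]$. We choose the offset of the progression so that
\begin{equation}
\text{each stone of step $k$ is at distance at least $3g_i$ from $S_i$, for all $i\in I$ with $i<k$.}
\label{clear}
\end{equation}

To see that this is possible, put $\beta=3\kappa g_k\ge3g_i$. The points of $S_k$ within distance $\beta$ of the line of $S_i$ form an interval, of length $\lambda$ say. The component of $y-x_i$ orthogonal to that line is an affine function of $y\in S_k$. If $\lambda>0$, its slope has norm at most $2\beta/\lambda$. Evaluating it at $x_k$ and using (iii) gives
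\[
\gamma\le\beta+2\beta l_k/\lambda\le3\beta W/\lambda .
\]
The forbidden intervals therefore have total length at most $3n\beta W/\gamma=9W^{-2d-1}g_k<g_k$, and some offset avoids them all.

The stones are the points $p_j$. Their number is at most $nW/\delta\le\delta^{-2}$.

\emph{Checking the route.} In the sequence $x_0,\dots,x_{T-1}$, insert the stones of each step $i\in I$ between $x_{i-1}$ and $x_i$, in their order along $S_i$. Let $u\to u'$ be a move of this sequence that belongs to the original step $i$. Let $w$ be a competitor of $u'$, that is, a later stone, a later original city, or $z$. We claim that
\begin{equation}
|w-u|>|u'-u|,\quad\text{with a difference of at least $\delta$ if one of $u,u',w$ is a stone.}
\label{win}
\end{equation}
If $i\in I$ and $w\in S_i$, then $w$ lies at least $g_i$ beyond $u'$ and (\ref{win}) holds. The remaining competitors are covered by three cases.

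\emph{Case 1: $i\in I$ and $u\in J_i$.} Here $|u'-u|\le2g_i$. By (\ref{clear}) and $\gamma\ge3\kappa$, we have $|w-u|\ge3g_i$.

\emph{Case 2: $i\in I$ and $u=x_{i-1}\notin J_i$.} Now $s_i<l_i^2$ and $u'$ is the first stone, so $|u'-u|\le l_i-g_i$. This gives (\ref{win}) for all $w\notin B_i$, which includes the later cities. It also includes $z$: the value $\rho_i=\sqrt W$ would give $s_i=W>l_i^2$, so $|z-u|=\rho_i>l_i$.

It remains to consider a stone $w\in J_k\cap B_i$ with $k>i$. Then $\rho_i-\rho_k\le l_i+l_k\le\eta(\rho_i+\rho_k)$, and hence
\[
\frac{s_k}{s_i}\le\Big(\frac{1+\eta}{1-\eta}\Big)^b<\frac32 .
\]
By (\ref{half}), $\pi_i(w)\ge-s_k/2\ge-3s_i/4$. On the other hand, $u'$ is within $2g_i$ of the beginning of $J_i$, so (\ref{room}) gives $\pi_i(u')\le-s_i+4g_il_i\le-7s_i/8$. Both $w$ and $u'$ lie in $B_i$, and therefore
\[
|w-u|-|u'-u|\ge\frac{\pi_i(w)-\pi_i(u')}{2l_i}\ge\frac{s_i}{16l_i}\ge\delta .
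\]

\emph{Case 3: $i\notin I$.} Now $u=x_{i-1}$ and $u'=x_i$. Later cities satisfy (\ref{win}) because the original route is greedy. If the step is long, $B_i$ is disjoint from $B(z,Q)$, so $z$ and all stones are at distance more than one from $B_i$. Suppose it is not long. Then $|z-u|=\rho_i>l_i$, and we need only consider a stone $w\in J_k$ with $k>i$ and $|w-u|<l_i+1$. For such a stone,
\[
\rho_i-\rho_k\le\eta(\rho_i+\rho_k)+1,\qquad \rho_k\le W<\rho_i .
\]
It follows that $\rho_k\ge W/2$ and $\rho_i\le3W/2$. The three distinct cities $x_{i-1},x_i,x_k$ then lie in $U$, so greediness and (iii) give $|x_k-u|\ge l_i+\gamma$. By (\ref{half}),
\[
|w-x_k|^2\le s_k\le2^bW^{-6d-1}\le\gamma^2/4 .
\]
Thus $|w-u|\ge l_i+\gamma/2$, which completes the proof of (\ref{win}).

Moving each stone by less than $\delta/4$ changes each distance by less than $\delta/2$, so all these comparisons remain strict. The new tour therefore begins with the constructed sequence. That sequence contains all stones and all original cities of $B(z,Q)$, and it does not contain $z$. \hfill$\square$

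\medskip\noindent\emph{Proof of Theorem 2.} Let $z$ be uniform in $\Lambda$ and independent of the cities.

\emph{Step 1: conditions (ii) and (iii) are likely.} Condition (ii) can fail only if $z$ is within distance $Q$ of the boundary of the ball of a long step. By (\ref{pack}), the set of such $z$ has volume at most
\[
CQ\sum_{l_i>Q^2}l_i^{d-1}\le CN/Q .
\]
In (iii), the requirements $U\subset\Lambda$ and $x_0\notin U$ fail with probability at most $CW/L$. By Markov's inequality, $U$ contains more than $n$ cities with probability at most $C/W$. For fixed $u,v$ with $0<|u-v|\le4W$, the points $w\in B(u,4W)$ that violate one of the two inequalities fill a tube and a spherical shell, of total volume at most $CW^{d-1}\gamma$. (This uses $d\ge2$.) Since $z$ and the cities are all independent and uniform, the expected number of violating triples is at most $CW^{2d}W^{d-1}\gamma=C/W$. Altogether,
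\begin{equation}
\Prob\big(\text{(ii) or (iii) fails}\big)\le C/W .
\label{likely}
\end{equation}

\emph{Step 2: the three conditions together are unlikely.} Fix $m\ge0$ and add independent uniform points $p'_1,\dots,p'_m$ of $\Lambda$. Let $\Omega_m$ be the event that all $p'_j$ lie in $U$, that at most $n$ original cities lie in $U$, and that $z$ is a leftover of the tour through all $N+m+1$ points.

Two leftovers of the same tour are at distance at least $Q$. A tour in $\Lambda$ therefore has at most $CNQ^{-d}$ leftovers, whatever its number of cities. So among the $N+m+1$ points, at most $CNQ^{-d}(n+m)^m$ ordered $(m+1)$-tuples can play the roles of $(z,p'_1,\dots,p'_m)$ in $\Omega_m$. There are at least $N^{m+1}$ ordered tuples in total, and exchangeability gives
\[
N^m\,\Prob(\Omega_m)\le CQ^{-d}(n+m)^m .
\]

Given $z$ and the original cities, let $V_m$ be the volume of the set of $(p'_1,\dots,p'_m)$ for which $\Omega_m$ occurs, with $V_0$ the indicator of $\Omega_0$. Then $\mathbb EV_m=N^m\Prob(\Omega_m)$. By the Lemma, (i)--(iii) imply $V_m\ge\sigma^m$ for some $m\le\delta^{-2}$, where $\sigma=\omega(\delta/4)^d$. Markov's inequality yields
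\begin{equation}
\Prob\big(\text{(i)--(iii) hold}\big)\le CQ^{-d}\sum_{0\le m\le\delta^{-2}}\Big(\frac{n+m}{\sigma}\Big)^m\le CQ^{-d}\exp(\delta^{-3})\le \frac CQ .
\label{rare}
\end{equation}
Here we used that the logarithm of the sum is at most $C\delta^{-2}\log(1/\delta)$, and that $\log\delta^{-3}=3(6d+3)W^{d+1}\log W\le\log\log Q$.

\emph{Step 3: every wide range of lengths contributes.} By (\ref{likely}) and (\ref{rare}), condition (i) holds with probability at most $C/W$. So, with probability at least $1-2C/W$ over the cities, it fails on a set of $z$ of volume at least $N/2$. That set is covered by the balls $B(x_{i-1},l_i/\eta)$ with $\eta\sqrt W<l_i\le Q^2$.

Put $\Phi(a)=\exp\exp(a^{2d+4})$ and $W=\lceil(a/\eta)^2\rceil$, so that $Q^2\le\Phi(a)$ for large $a$. We have shown that there is $a_0=a_0(d)$ such that, for $a\ge a_0$ and $L\ge\Phi(a)$,
\begin{equation}
\Prob\Big(\frac1N\sum_{a<l_i\le\Phi(a)}l_i^d\ \ge\ \frac{\eta^d}{2\omega}\Big)\ge1-\frac C{a^2}.
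\label{window}
\end{equation}

\emph{Step 4: conclusion.} Let $a_{j+1}=\Phi(a_j)$, and let $j_*$ be the largest index with $a_{j_*}\le L$. Since $\Phi(a)\le\exp\exp\exp a$ for large $a$, we have $j_*\ge c\log^*N$ for large $N$. Apply (\ref{window}) to the disjoint ranges $(a_j,a_{j+1}]$ with $j_*/2\le j<j_*$. The failure probabilities sum to $o(1)$, so $M_d\ge c\log^*N$ with probability tending to one. For $p>d$ we use $M_p\ge M_d^{p/d}$. The upper bounds in (a) follow by integrating the first bound in (\ref{pack}) over $1\le l\le\sqrt dL$.

Let $P_\infty$ be a limit point of $P_N$. The bound $F(l)\le Cl^{-d}$ is inherited from (\ref{pack}). The function $l^d\mathbf 1\{a\le l\le\Phi(a)\}$ is bounded and upper semicontinuous, so (\ref{window}) gives
\[
\int_{[a,\Phi(a)]}l^d\,P_\infty(\mathrm dl)\ge\frac{\eta^d}{4\omega}
\]
for all large $a$. Hence the $d$-th moment is infinite. A bound $F(l)=O(l^{-d}(\log l)^{-1-\varepsilon})$ would make it finite, which proves (b). \hfill$\square$

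\section{Final remarks}
Theorem 2 gives a precise sense in which the plane is critical for the greedy salesman. The mean step of a complete tour is bounded for every $d\ge2$. Its variance is bounded for $d\ge3$ and diverges for $d=2$. A heavy tail is present in every dimension, with exponents $\mu=3,4,5$ for $d=2,3,4$, but only the planar one reaches the L\'evy borderline. It arises among identical, uniformly scattered targets, without the narrow landscapes studied in \cite{santos}.

The divergence comes from the greedy rule and is not forced by the positions of the cities. Every finite set in $\Lambda$ admits a tour with $\sum l_i^d\le CL^d$ \cite{bm}. Thus, if a step costs $l^d$, the ratio of the greedy cost to the optimal cost tends to infinity in probability on uniform random instances.

Several questions remain. We have determined the critical moment, but we have not shown that $P_N$ converges or that $F(l)\ge cl^{-d}$ for every large $l$. We expect $M_d$ to be of order $\log N$; our much slower lower bound reflects the cost of placing the stones. For the open walk, Theorem 1 separates all $d\ge2$ from the ballistic case $d=1$, but gives no rate. Theorem 2 concerns complete tours and does not explain the logarithmic correction to $\langle r^2\rangle$ reported in \cite{ll}. That correction, and normal diffusion for $d=3$ and $4$, are still to be proved.

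\begin{thebibliography}{99}
\bibitem{amit} D. J. Amit, G. Parisi, and L. Peliti, Phys. Rev. B \textbf{27}, 1635 (1983).
\bibitem{htv} I. Horv\'ath, B. T\'oth, and B. Vet\H{o}, arXiv:1009.0401.
\bibitem{ek} D. Elboim and G. Kozma, arXiv:2601.17972.
\bibitem{dch} H. Duminil-Copin and A. Hammond, Commun. Math. Phys. \textbf{324}, 401 (2013).
\bibitem{hull} O. Angel, I. Benjamini, and B. Vir\'ag, arXiv:math/0209146; M. P. W. Zerner, arXiv:math/0306006.
\bibitem{lima} G. F. Lima, A. S. Martinez, and O. Kinouchi, Phys. Rev. Lett. \textbf{87}, 010603 (2001).
\bibitem{bfl} C. Bordenave, S. Foss, and G. Last, Queueing Syst. \textbf{68}, 333 (2011).
\bibitem{edwards} A. M. Edwards \emph{et al.}, Nature \textbf{449}, 1044 (2007).
\bibitem{santos} M. C. Santos \emph{et al.}, arXiv:0705.4438.
\bibitem{ll} A. Lipowski and D. Lipowska, \emph{Diffusive behavior of a greedy traveling salesman}, arXiv:1102.3930.
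\bibitem{rst} L. T. Rolla, V. Sidoravicius, and L. Tournier, arXiv:1306.2628.
\bibitem{gab} K. Gabrysch, arXiv:1703.08706.
\bibitem{bcgt} A.-L. Basdevant, D. Coupier, J.-B. Gou\'er\'e, and M. Th\'eret, arXiv:2606.11271.
\bibitem{steele} J. M. Steele, Oper. Res. Lett. \textbf{8}, 137 (1989).
\bibitem{tass} L. Tassiulas, SIAM J. Discrete Math. \textbf{10}, 171 (1997).
\bibitem{aldous} D. J. Aldous, \emph{The nearest unvisited vertex walk on random graphs}, arXiv:1912.13175.
\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{sz} A.-S. Sznitman and M. Zerner, Ann. Probab. \textbf{27}, 1851 (1999).
\bibitem{bm} B. Bollob\'as and A. Meir, Oper. Res. Lett. \textbf{11}, 19 (1992).
\end{thebibliography}
\end{document}
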